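\documentclass[prd,tightenlines,nofootinbib]{revtex4}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ka}{\kappa}
\newcommand{\bE}{\bar{E}}
\newcommand{\rd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Horospherical Polyhedra for Loop Gravity:\\ Hyperbolic Twisted Geometries at Any Valence}
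\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Deformed spinor networks parametrize the $\SL(2,\C)$ phase space proposed for loop gravity with a cosmological constant. Their reading as three-dimensional hyperbolic twisted geometries has remained formal, for lack of a reconstruction theorem at the vertices. Here we prove such a theorem for every valence $n\geq3$. A generic solution of the deformed closure constraint determines a unique convex polyhedron of hyperbolic space, bounded by horospheres, whose face areas are the spinor norms, and every such polyhedron arises from exactly one gauge orbit. The main step is a Minkowski theorem for intersections of horoballs, with uniqueness and a necessary and sufficient condition for existence. The usual Euclidean polyhedra are recovered when the deformation is removed.
\end{abstract}

\maketitle

\section*{Introduction}

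The states of loop quantum gravity are supported on graphs, and their classical labels have a precise geometrical meaning. The Gauss law requires the fluxes around a vertex to add up to zero. By Minkowski's theorem, they are then generically the area vectors of a unique convex polyhedron \cite{BDS}. A point of the gauge-invariant phase space is thus a twisted geometry: one flat polyhedron per vertex, with equal areas for the two faces dual to an edge and one twist angle per edge \cite{twisted1}. Spinor variables give a convenient description of these data \cite{twisted2}.

A cosmological constant is expected to curve the polyhedra and to turn the gauge group into a quantum group. For a real deformation parameter, the corresponding classical phase space was built in \cite{BDGL} and quantized in \cite{BDG}. It has a copy of $\SL(2,\C)$ on each edge. The fluxes become triangular matrices and the Gauss law becomes the non-abelian closure constraint $\ell_1\cdots\ell_n=\id$. Dupuis, Girelli and Livine \cite{DGL} showed that the phase space of an edge can be recovered from two deformed spinors of equal norm, and these variables were later used to construct local observables \cite{BDGP}. Their theorem concerns the edges. At the vertices, they had a geometrical interpretation for trivalent graphs in $2+1$ dimensions, and they left open the problem of associating hyperbolic polyhedra to the closure constraint.

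Later progress has concentrated on tetrahedra. Charles and Livine built $\SB(2,\C)$-valued normals for a hyperbolic tetrahedron which obey the closure constraint \cite{CL1,CL2}. Haggard, Han and Riello reconstructed curved tetrahedra from a different constraint, written with four $\SU(2)$ holonomies \cite{HHR}. Their phase space has been quantized \cite{HHP} and their theorem extended to Lorentzian tetrahedra \cite{LiuPan}. For arbitrary $n$, Kapovich, Millson and Treloar had identified the solutions of $\ell_1\cdots\ell_n=\id$ with closed polygons in hyperbolic space \cite{KMT}. The missing step is the one that Minkowski's theorem provides in flat space, from the polygon to a solid.

Here we supply this step. The faces cannot be totally geodesic if their areas are to be the spinor norms. Indeed the norms are unbounded, while in curvature $-1$ a face of a compact convex polyhedron with $n$ geodesic faces has area less than $(n-3)\pi$. The spinors themselves indicate what to use instead, since a spinor is the same thing as a horosphere with a flag \cite{Mathews}. We therefore consider intersections of horoballs. Their bulk is hyperbolic and their faces are intrinsically flat. We prove that, on any graph with vertices of valence at least three, regular deformed spinor networks up to gauge transformations are in one-to-one correspondence with twisted geometries made of such polyhedra (Theorem \ref{thm:main}). Regularity is the analogue of asking for non-zero fluxes with distinct directions.

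This requires a new result in convex geometry. The problem of prescribing the area measure of a horospherically convex body was studied by Li and Xu \cite{LiXu} and by Chen \cite{Chen}. Its discrete version was posed by Li, Wan and Xu \cite[Problem 1.1]{LWX}, who proved existence for antipodally symmetric data, up to an undetermined overall factor in the areas. We need arbitrary data, the exact areas and uniqueness. We obtain all three in dimension three (Theorem \ref{thm:mink}). The reason is that horoballs are sublevel sets of plurisubharmonic functions on $\SL(2,\C)$, so that the method behind Berndtsson's complex Pr\'ekopa theorem \cite{Berndtsson,Cordero} applies to their volume.

The first section recalls the deformed spinors. The second translates them into horoballs and describes the polygon defined by the closure constraint. The third section introduces the polyhedra, the fourth proves that their volume is strictly log-concave, and the fifth derives the Minkowski theorem. The sixth section assembles the hyperbolic twisted geometries and the seventh establishes their flat limit. We end with a discussion of what remains open.

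\section{Deformed spinors and closure constraint}

We collect what we need from \cite{DGL}. Fix $\ka>0$ and a spinor $\zeta\in\C^2$ with brackets $\{\zeta_A,\bar\zeta_B\}=-i\delta_{AB}$. With $N_A=|\zeta_A|^2$, $N=N_0+N_1$ and $\zeta^\ka_A=\zeta_A\sqrt{2\sinh(\ka N_A/2)/N_A}$, the covariant spinor and the triangular matrix are
\be
|t\ra=\begin{pmatrix} e^{\ka N_1/4}\,\zeta^\ka_0\\ -e^{-\ka N_0/4}\,\zeta^\ka_1\end{pmatrix},
\qquad
\ell=\begin{pmatrix} e^{\ka(N_1-N_0)/4}&0\\ \bar\zeta^\ka_0\zeta^\ka_1& e^{\ka(N_0-N_1)/4}\end{pmatrix}\in\SB(2,\C)\,,
\ee
where $\SB(2,\C)$ is the group of lower triangular matrices with positive diagonal and unit determinant. The map $\zeta\mapsto t$ is a bijection of $\C^2$, the bracket $\{N,t\}=it$ generates phase rotations, and
\be\label{tl}
\ell\ell^\dagger=e^{a}\,\id-|t\ra\la t|=\cosh a\;\id+\ka\,\vec T\cdot\vec\sigma\,,
\qquad
\la t|t\ra=2\sinh a\,,
\qquad
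a\equiv\frac{\ka N}{2}\,.
\ee
This defines the deformed flux $\vec T$. An element of $\SB(2,\C)$ is determined by $\ell\ell^\dagger$, so \eqref{tl} also gives $\ell$ as a function of $t$. All spinors are taken to be non-zero from now on.

An edge carries two spinors $t$ and $\tilde t$ subject to the matching condition $N=\tilde N$, which generates the $\U(1)$ action $(t,\tilde t)\mapsto(e^{i\phi}t,e^{-i\phi}\tilde t)$. In terms of the dual spinor $|t]=(-\bar t_1,\bar t_0)^T$, the group element reconstructed in \cite{DGL} can be written as
\be\label{D}
D=\frac{e^{a/2}\,|t]\la\tilde t|-e^{-a/2}\,|t\ra[\tilde t|}{2\sinh a}\,.
\ee
The theorem of \cite{DGL} is that $D$ has the $r$-matrix Poisson brackets of the $\SL(2,\C)$ phase space and parametrizes the symplectic quotient by the matching condition.\footnote{Formula \eqref{D} is a singular value decomposition with singular values $e^{\pm a/2}\neq1$. The quotient is therefore, strictly speaking, the open dense subset $\SL(2,\C)\setminus\SU(2)$.}

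\medskip

At a vertex, the half-edges are ordered and carry spinors $t_1,\dots,t_n$. We write $L_i=\ell_1\cdots\ell_i$ and $L_0=\id$, so that the closure constraint is $L_n=\id$. It generates a braided action of $v\in\SU(2)$. One sets $v_0=v$, defines $v_i\in\SU(2)$ recursively by the Iwasawa decomposition, and has
\be
\ell_i\longmapsto v_{i-1}\ell_iv_i^{-1}\in\SB(2,\C)\,,\qquad |t_i\ra\longmapsto v_{i-1}|t_i\ra\,.
\ee
Since $L_i\mapsto vL_iv_i^{-1}$, the braiding drops out of the transported spinors
\be\label{theta}
|\theta_i\ra\equiv L_{i-1}|t_i\ra\,,\qquad |\theta_i\ra\longmapsto v\,|\theta_i\ra\,.
\ee
We call the vertex \emph{regular} if $n\geq3$ and no two of the $\theta_i$ are proportional. This condition is open and gauge invariant. We denote by $\cC_n$ the set of regular solutions $(t_1,\dots,t_n)$ of the closure constraint.

\section{Spinors as horoballs and the polygon of normals}

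Hyperbolic space $\HH$ is the set of positive Hermitian $2\times2$ matrices $X$ of unit determinant. The distance is given by $\cosh d(X,X')=\frac12\tr\,X^{-1}X'$, and $g\in\SL(2,\C)$ acts isometrically by $X\mapsto gXg^\dagger$. The subgroup $\SB(2,\C)$ acts simply transitively and $\SU(2)$ is the stabilizer of $\id$. The curvature is $-1$, and we will restore $\ka$ in Section \ref{sec:twisted}.

To a spinor $\eta$ we associate the Busemann function
\be
b_\eta(X)=\log\la\eta|X^{-1}|\eta\ra\,,\qquad b_{g\eta}(gXg^\dagger)=b_\eta(X)\,,
\ee
and the horoball $\{b_\eta\leq0\}$. In upper half-space coordinates $(y,z)\in\C\times\R_+$, with metric $(|\rd y|^2+\rd z^2)/z^2$, and for $\eta=(\eta^0,\eta^1)^T$, we have
\be\label{uhs}
X^{-1}=\frac1z\begin{pmatrix}1&-y\\-\bar y&|y|^2+z^2\end{pmatrix},
\qquad
e^{b_\eta}=\frac{|\eta^0-y\eta^1|^2+z^2|\eta^1|^2}{z}\,.
\ee
The horoball is a Euclidean ball of diameter $|\eta^1|^{-2}$, tangent to the boundary at its \emph{centre} $\xi=\eta^0/\eta^1$. When $\xi=\infty$, it is the half-space $z\geq|\eta^0|^2$. Its boundary, the horosphere, is a flat plane for the induced metric. The phase of $\eta$ defines a \emph{flag}, that is a parallel unit vector field on the horosphere together with a spin lift. This correspondence is an $\SL(2,\C)$-equivariant bijection, and $\eta\mapsto e^{i\phi}\eta$ rotates the flag by $2\phi$ \cite{Mathews}.

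Placing the centre at infinity, one sees that $|\nabla b_\eta|=1$ and that the Hessian of $b_\eta$ is the projector onto the tangent plane of its level set. In particular $b_\eta$ is convex. The flow of the outward normal $\nabla b_\eta$ is $(y,z)\mapsto(y,e^{-s}z)$, or covariantly
\be\label{flow}
\Phi^s_\eta(X)=e^sX-2\sinh s\,\frac{|\eta\ra\la\eta|}{\la\eta|X^{-1}|\eta\ra}\,.
\ee
It depends only on the centre. It preserves lengths along the normal and multiplies lengths along the horospheres by $e^s$.

If $\eta$ and $\eta'$ have distinct centres, the matrix $|\eta\ra\la\eta|+|\eta'\ra\la\eta'|$ is positive definite, so $e^{b_\eta}+e^{b_{\eta'}}$ is at least a positive multiple of $\tr X^{-1}$. Hence there is a constant $C$ such that
\be\label{growth}
\max\big(b_\eta(X),b_{\eta'}(X)\big)\geq d(\id,X)-C\,,\qquad |b_\eta(X)|\leq d(\id,X)+C\,.
\ee

\medskip

Let us return to a vertex and set $X_i=L_iL_i^\dagger$. From \eqref{tl} and \eqref{theta} we get $X_i=e^{a_i}X_{i-1}-|\theta_i\ra\la\theta_i|$ and $\la\theta_i|X_{i-1}^{-1}|\theta_i\ra=2\sinh a_i$. In other words,
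\be\label{polygon}
X_i=\Phi^{a_i}_{\theta_i}(X_{i-1})\,,\qquad\qquad L_n=\id\iff X_n=X_0\,.
\ee
The closure constraint says that we come back to our starting point after following each outward normal $\nabla b_{\theta_i}$ in turn for a length $a_i$. This is the polygon of \cite{KMT}, and it plays the role of the closed chain of area vectors of a flat polyhedron.

The function $b_{\theta_i}$ increases by $a_i$ along side $i$ and has to decrease by the same amount along the other sides. Thus $a_i\leq\sum_{j\neq i}a_j$. Equality would force the whole polygon onto one flow line of $b_{\theta_i}$. All centres would then be endpoints of a single geodesic, which regularity forbids. So a regular closed vertex satisfies
\be\label{ineq}
0<a_i<\sum_{j\neq i}a_j\qquad\textrm{for all } i\,.
\ee

The converse is due to Kapovich, Millson and Treloar \cite[Theorem 1.5]{KMT}, who run through the polygon in the opposite direction. \emph{Given $n\geq3$ spinors $\eta_i$ with distinct centres and numbers $a_i$ obeying \eqref{ineq}, the map $\Phi^{a_n}_{\eta_n}\circ\cdots\circ\Phi^{a_1}_{\eta_1}$ has exactly one fixed point in $\HH$.} We call it the \emph{closing point}. By uniqueness, it is $\SL(2,\C)$-covariant.

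The closing point also depends smoothly on the data. Indeed, the differential of each $\Phi^{-a_i}_{\eta_i}$ strictly shortens every vector that is not tangent to side $i$. As the sides do not lie on one geodesic, the differential of the inverse map at the fixed point has norm less than one, and the implicit function theorem applies.

\section{Horospherical polyhedra}

Fix $n\geq3$ spinors $\eta_i$ with distinct centres $\xi_i$ and write $b_i=b_{\eta_i}$. Rescaling $\eta_i$ by $e^{-h_i/2}$ pushes its horosphere outward by a distance $h_i$. All intersections of horoballs with these centres are therefore of the form
\be
P(h)=\{X\in\HH\;:\;b_i(X)\leq h_i\ \textrm{ for all } i\}\,,\qquad h\in\R^n\,.
\ee
This set is convex, and it is compact by \eqref{growth}. Let $V(h)$ be its volume and $A_i(h)$ the area of the face $P(h)\cap\{b_i=h_i\}$. When all the $A_i$ are positive, we call $P(h)$ a \emph{horospherical polyhedron} with $n$ faces. We write $\one=(1,\dots,1)$ and $|A|=\sum_iA_i$. Three elementary properties will be used.

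First, with $\xi_i$ at infinity, face $i$ is an intersection of $n-1$ discs, possibly empty, in a horizontal plane. Their centres and radii are continuous functions of the spinors and of $h$, and so is $A_i$. The coarea formula for $b_i$ expresses $V$ as the integral of $A_i$ with respect to $h_i$. Hence $V$ is $C^1$ on $\R^n$, with the variational formula (see also \cite{LWX})
\be\label{dV}
\frac{\partial V}{\partial h_i}=A_i\,.
\ee

Second, for $s\geq0$ the flow $\Phi^s_{\eta_i}$ raises $b_i$ by $s$ and every other $b_j$ by at most $s$. It thus sends face $i$ of $P(h)$ into face $i$ of $P(h+s\one)$, so that $A_i(h+s\one)\geq e^{2s}A_i(h)$. Integrating with the help of \eqref{dV} gives, for $s\geq0$,
\be\label{parallel}
V(h+s\one)-V(h)\geq\frac{e^{2s}-1}2\,|A(h)|\,,
\qquad
V(h)-V(h-s\one)\leq\frac{1-e^{-2s}}2\,|A(h)|\leq s\,|A(h)|\,.
\ee
Letting $s\to\infty$ in the second relation shows that $V\leq|A|/2$.

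Third, $X^{-1}=(\tr X)\,\id-X$, so each $e^{b_i}$ is a linear function of $X$. The midpoint of two points $X,X'$ at distance $d$ is $(X+X')/(2\cosh\frac d2)$. If both points lie in $P(h)$, then $b_i\leq h_i-\log\cosh\frac d2$ at the midpoint. Therefore
\be\label{ball}
P(h)\neq\emptyset\quad\Longrightarrow\quad P(h)\textrm{ contains a ball of radius }\log\cosh\big(\tfrac12\,\mathrm{diam}\,P(h)\big)\,.
\ee
In particular, if $V(h)=0$ then $P(h)$ is at most a point and all the areas vanish.

\section{Log-concavity of the volume}

In flat space, the uniqueness in Minkowski's theorem comes from the Brunn--Minkowski inequality and its equality case. We now show that $\log V$ is concave in $h$, and strictly so. Once the $b_i$ are recognized as plurisubharmonic functions on $\SL(2,\C)$, the concavity is an instance of the complex Pr\'ekopa theorem with a compact symmetry group \cite{Berndtsson,Cordero,DZZ}. The same circle of ideas gives the logarithmic Brunn--Minkowski inequality for complex bodies \cite{Rotem}. For the strictness we need to keep the remainder in H\"ormander's $L^2$ identity \cite{Hormander}, so we give the complete argument, working directly on $\HH$.

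\medskip

We introduce three complex vector fields $E_\alpha$ by $E_\alpha f(X)=\partial_\epsilon f(e^{\epsilon\sigma_\alpha}Xe^{\bar\epsilon\sigma_\alpha})|_{\epsilon=0}$, where $\partial_\epsilon$ is the holomorphic derivative. They and their complex conjugates act on the matrix $X$ as
\be
E_\alpha X=\sigma_\alpha X\,,\qquad \bE_\alpha X=X\sigma_\alpha\,.
\ee
It follows that $[E_\alpha,\bE_\beta]=0$, that $[\bE_\alpha,\bE_\beta]$ is a constant linear combination of the $\bE_\gamma$, and that each of the two triples is a basis of the complexified tangent space at every point. Being complex combinations of Killing fields, they are divergence-free. For a complex vector field $Y=Y^\alpha E_\alpha$, with summation over Greek indices, we set $\hat Y=Y^\alpha\sigma_\alpha$. From $E_\alpha X^{-1}=-X^{-1}\sigma_\alpha$ and $\bE_\alpha X^{-1}=-\sigma_\alpha X^{-1}$ we compute
\be\label{levi}
Yb_\eta=-\frac{\la\eta|X^{-1}\hat Y|\eta\ra}{\la\eta|X^{-1}|\eta\ra}\,,
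\qquad
Y^\alpha\bar Y^\beta E_\alpha\bE_\beta b_\eta=\frac{\la\eta|\hat Y^\dagger X^{-1}\hat Y|\eta\ra}{\la\eta|X^{-1}|\eta\ra}-|Yb_\eta|^2\geq0\,,
\ee
by the Cauchy--Schwarz inequality. This is the plurisubharmonicity of $b_\eta$.

Next let $\rho=\tr X$ and $G_{\alpha\beta}=E_\alpha\bE_\beta\rho=\tr\,\sigma_\alpha X\sigma_\beta$. This Hermitian matrix is positive definite, since $|Y|_G^2\equiv Y^\alpha G_{\alpha\beta}\bar Y^\beta=\tr\,\hat YX\hat Y^\dagger$. We define the gradient $Y_f$ of a smooth complex function $f$ by
\be\label{grad}
Y_f^\alpha\,G_{\alpha\beta}=\bE_\beta f\,,
\ee
and consider the matrix $M^\alpha{}_\gamma=\bE_\gamma Y^\alpha_f$. Apply $\bE_\gamma$ to \eqref{grad} and antisymmetrize in $\beta$ and $\gamma$. The terms $Y_f^\alpha E_\alpha[\bE_\gamma,\bE_\beta]\rho$ and $[\bE_\gamma,\bE_\beta]f$ cancel, again by \eqref{grad}. What remains says that $S=\bar GM$ is a symmetric matrix. Then $\bar M=G^{-1}S^\dagger$ and
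\be\label{MM}
\tr\,M\bar M=\tr\,\bar G^{-1}SG^{-1}S^\dagger=\big\|\bar G^{1/2}MG^{-1/2}\big\|^2_{\rm HS}\geq0\,.
\ee
On any compact set, this quantity is at least a positive constant times $\sum_\alpha|\nabla Y_f^\alpha|^2$, where $\nabla Y_f^\alpha$ is the ordinary gradient of the function $Y_f^\alpha$.

\medskip

We now take a segment $h(s)=h+sw$, with $w\in\R^n$ and $s\in[0,1]$, and we smooth the polyhedra. For $p\geq1$, let
\be
\psi_i=e^{p\,(b_i-h_i(s))}\,,\quad\psi=\sum_i\psi_i\,,\quad Z_p(s)=\int_{\HH}e^{-\psi}\,\rd\mathrm{vol}\,,\quad W_p=-\log Z_p\,,\quad \rd\mu=\frac{e^{-\psi}}{Z_p}\,\rd\mathrm{vol}\,.
\ee
By \eqref{growth}, outside $P(h(s))$ we have $e^{-\psi}\leq\exp(-e^{d(\id,X)-C})$, uniformly in $p$ and $s$. We may thus differentiate under the integral, and dominated convergence gives $Z_p(s)\to V(h(s))$ as $p\to\infty$. With a dot for $\partial_s$, and norms taken in $L^2(\mu)$,
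\be\label{W2}
\ddot W_p=\int\ddot\psi\,\rd\mu-\|\omega\|^2\,,\qquad \omega\equiv\dot\psi-\int\dot\psi\,\rd\mu\,.
\ee
Put $\delta_\alpha=E_\alpha-(E_\alpha\psi)$ and $\delta Y=\delta_\alpha Y^\alpha$. For compactly supported $Y$, integration by parts reads
\be\label{ibp}
\int(\delta Y)\,\bar f\,\rd\mu=-\int Y\bar f\,\rd\mu=-\int Y^\alpha G_{\alpha\beta}\bar Y_f^\beta\,\rd\mu\,.
\ee
We use it twice, together with $[\bE_\beta,\delta_\alpha]=-E_\alpha\bE_\beta\psi$. For $Y=Y_f$ with $f$ compactly supported, this gives H\"ormander's identity:
\be\label{horm}
\|\delta Y\|^2=-\int(\bE_\beta\delta_\alpha Y^\alpha)\,\bar Y^\beta\,\rd\mu=\int\Big(\tr\,M\bar M+Y^\alpha\bar Y^\beta E_\alpha\bE_\beta\psi\Big)\rd\mu\,.
\ee

These functions $\delta Y_f$ are dense among the functions of zero mean in $L^2(\mu)$. To see this, let $F\in L^2(\mu)$ be orthogonal to all of them. The operator $f\mapsto\delta Y_f$ is elliptic, and it is symmetric by \eqref{ibp}, so $F$ is smooth and $\delta Y_F=0$. Take a cutoff $\chi=\chi_0(\rho/R)$, where $\chi_0$ equals $1$ on $[0,1]$ and vanishes beyond $2$. Since $|Y\rho|^2=|\tr\,\hat YX|^2\leq\rho\,|Y|_G^2$, we have $|Y_F\chi|\leq CR^{-1/2}|Y_F|_G$. Applying \eqref{ibp} to the field $\chi^2Y_F$ yields
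$$
\int\chi^2|Y_F|^2_G\,\rd\mu=-2\int\chi\,(Y_F\chi)\,\bar F\,\rd\mu\leq \frac{2C\|F\|}{\sqrt R}\Big(\int\chi^2|Y_F|^2_G\,\rd\mu\Big)^{1/2}.
$$
Letting $R\to\infty$, we find $Y_F=0$. So $F$ is constant, which proves the density.

For $Y=Y_f$ with $f$ compactly supported, \eqref{W2} and \eqref{ibp} give
$$
\ddot W_p+\|\delta Y-\omega\|^2=\int\big(\ddot\psi+2\,\mathrm{Re}\,Y\dot\psi\big)\,\rd\mu+\|\delta Y\|^2\,.
$$
Here $\ddot\psi=p^2\sum_iw_i^2\psi_i$ and $Y\dot\psi=-p^2\sum_iw_i\psi_i\,Yb_i$, while \eqref{levi} implies $Y^\alpha\bar Y^\beta E_\alpha\bE_\beta\psi\geq p^2\sum_i\psi_i|Yb_i|^2$. We insert \eqref{horm} and complete the square. Since $\|\delta Y-\omega\|$ can be made arbitrarily small, we obtain
\be\label{J}
\ddot W_p(s)\geq\inf_fJ_p(Y_f)\geq0\,,
\qquad
J_p(Y)\equiv\int\Big(\tr\,M\bar M+p^2\sum_i\psi_i\,|Yb_i-w_i|^2\Big)\rd\mu\,.
\ee
Each $W_p$ is thus convex, and the limit $p\to\infty$ shows that $V$ is log-concave.

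\medskip

To get strictness, suppose that $w\neq0$ and fix $s$ such that all the faces of $P=P(h(s))$ have positive area. The other horospheres meet horosphere $i$ in sets of zero area, so face $i$ contains a small closed disc $U_i$ on which all the other inequalities are strict. For some $\varepsilon>0$, the discs $\Phi^{-r}_{\eta_i}(U_i)$ with $0\leq r\leq\varepsilon$ lie in $P$. We parametrize this collar by $U_i\times[0,\varepsilon]$. Below, $C$ denotes constants independent of $p$ and of $Y=Y_f$.

The $Z_p$ are bounded, $e^{-\psi}\geq e^{-n}$ on $P$, and $\psi_i\geq e^{-1}$ on the part $r\leq1/p$ of collar $i$. For $p\geq\max(1,1/\varepsilon)$, it follows from \eqref{MM} that
\be\label{coerc}
\sum_\alpha\int_P|\nabla Y^\alpha|^2+p^2\sum_i\int_0^{1/p}\!\rd r\int_{U_i}|Yb_i-w_i|^2\leq C\,J_p(Y)\,.
\ee
Let $c^\alpha\in\C$ be the mean of $Y^\alpha$ on $P$, and $c=c^\alpha E_\alpha$. In the coordinates \eqref{uhs}, $P$ is a Euclidean convex body. The Poincar\'e inequality therefore bounds the squared $H^1(P)$ norm of $Y^\alpha-c^\alpha$ by $CJ_p(Y)$. Along the flow lines in the collar we apply the one-dimensional estimate $\sup|F|^2\leq C\int_0^\varepsilon(|F|^2+|\partial_rF|^2)\,\rd r$. It gives $\int_{U_i\times\{r\}}|Y^\alpha-c^\alpha|^2\leq CJ_p(Y)$ for every $r\in[0,\varepsilon]$. Combining this with \eqref{coerc}, we get
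\be
Q_p(c,w)\equiv\sum_i\,p\int_0^{1/p}\!\rd r\int_{U_i}|c\,b_i-w_i|^2\leq C\,J_p(Y)\,,
\ee
where $c\,b_i=c^\alpha E_\alpha b_i$. The $Q_p$ are Hermitian forms on the finite-dimensional space $\C^3\times\C^n$. They converge to $Q(c,w)=\sum_i\int_{U_i}|c\,b_i-w_i|^2$, evaluated at $r=0$.

The form $Q$ is positive definite. Indeed, if $Q(c,w)=0$, then by \eqref{levi} the spinor $(\hat c+w_i)|\eta_i\ra$ is orthogonal to $X^{-1}|\eta_i\ra$ for all $X\in U_i$. The latter spinors span $\C^2$: with $\xi_i$ at infinity, they are proportional to $(1,-\bar y)^T$ with $y$ ranging over a disc. Hence
\be
\hat c\,|\eta_i\ra=-w_i\,|\eta_i\ra\qquad\textrm{for all }i\,.
\ee
A traceless $2\times2$ matrix with three pairwise independent eigenvectors is zero. So $c=0$ and $w=0$.

For large $p$ we therefore have $J_p(Y)\geq C^{-1}\sum_iw_i^2$ for all $Y=Y_f$, and \eqref{J} gives $\liminf_p\ddot W_p(s)>0$. If all the faces of $P(h)$ have positive area, this holds for every $s$ in a neighbourhood of $0$. Finally, we apply Fatou's lemma to the identity
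$$
W_p(0)+W_p(1)-2W_p(\tfrac12)=\int_0^1\min(s,1-s)\,\ddot W_p(s)\,\rd s\,,
$$
whose integrand is non-negative. When $V(h+w)>0$, the left-hand side converges, and its limit is strictly positive. We have proved the following statement.

\begin{theorem}\label{thm:concave}
For $n\geq3$ distinct centres, all $h,h'\in\R^n$ and $0<s<1$,
$$
V\big((1-s)h+sh'\big)\geq V(h)^{1-s}\,V(h')^s\,.
$$
If all the faces of $P(h)$ have positive area, $V(h')>0$ and $h'\neq h$, the inequality is strict at $s=\frac12$.
\end{theorem}

\section{Reconstructing a polyhedron from its face areas}

A concave function lies below its tangent planes. By \eqref{dV} and Theorem \ref{thm:concave}, whenever $V(h)>0$ we have
\be\label{tangent}
V(k)\leq V(h)\,\exp\frac{A(h)\cdot(k-h)}{V(h)}\qquad\textrm{for all }k\in\R^n\,.
\ee
We use this inequality to determine which areas can occur, and to show that they fix the polyhedron.

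\medskip

We begin with the necessary condition. Let $P(h)$ have $n$ faces and suppose that $A_1\geq\sum_{j\geq2}A_j$. For $s\geq0$, let $k(s)=(h_1-s,h_2+s,\dots,h_n+s)$. Then \eqref{tangent} gives $V(k(s))\leq V(h)$.

Put $\xi_1$ at infinity. Passing from $h$ to $k(s)$ multiplies by $e^s$ both the height of the first horosphere and the diameters of the others. The isometry $(y,z)\mapsto e^{-s}(y,z)$ restores the height and the diameters, and it moves the centres to $e^{-s}\xi_j$. As $s\to\infty$ the balls become nested. So $V(k(s))$ tends to the volume of the lens cut by the first horoball from a ball of smallest diameter, say ball $2$.

The intersection of horoballs $1$ and $2$ is a horizontal translate of this lens, and it contains $P(h)$. Face $3$ has points in the interior of this intersection, so horoball $3$ removes a positive volume from it. Hence $\lim V(k(s))>V(h)$, a contradiction. The areas of a horospherical polyhedron thus satisfy \eqref{ineq}, exactly like the sides of the polygon.

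\medskip

We turn to uniqueness. Suppose that $A(h)=A(h')=a$ with all $a_i>0$, and let $s=a\cdot(h-h')/|a|$, where $|a|=\sum_ia_i$. Exchanging $h$ and $h'$ if needed, we may assume $s\geq0$. We have $a\cdot(h'+s\one)=a\cdot h$ and $a\cdot(h-s\one)=a\cdot h'$. So \eqref{tangent} and \eqref{parallel} give
$$
V(h)\geq V(h'+s\one)\geq V(h')+\frac{e^{2s}-1}2\,|a|\,,
\qquad
V(h')\geq V(h-s\one)\geq V(h)-s\,|a|\,.
$$
Adding these, we find $e^{2s}-1\leq2s$. Thus $s=0$ and $V(h)=V(h')$. By \eqref{tangent} once more, the volume at $\frac12(h+h')$ is at most this common value. The strict inequality of Theorem \ref{thm:concave} then forces $h=h'$.

\medskip

It remains to prove existence. Let $a$ satisfy \eqref{ineq}. By \eqref{growth}, at any point $X$ all the $b_i$ but at most one are at least $d(\id,X)-C$, and the remaining one is at least $-d(\id,X)-C$. Therefore
\be\label{proper}
\sum_ia_ib_i(X)\geq\big(|a|-2\max_ia_i\big)\,d(\id,X)-C|a|\,,
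\ee
and the coefficient of the distance is positive. It follows that the set
$$
K_m=\{k\in\R^n\;:\;a\cdot k\leq m\,,\ P(k)\neq\emptyset\}
$$
is compact for every $m$, and empty for $m$ negative enough. Indeed, a point $X\in P(k)$ with $k\in K_m$ has $\sum_i a_ib_i(X)\leq m$, so it lies in a fixed compact set. This shows that $K_m$ is closed. It also bounds each $k_i\geq b_i(X)$ from below, and then $a\cdot k\leq m$ bounds each $k_i$ from above.

Consider now
\be
\varphi(s)=\sup\{V(k):a\cdot k=s|a|\}=\sup\{V(h+s\one):a\cdot h=0\}\,.
\ee
This supremum is finite, it is attained whenever it is positive, and it vanishes for $s$ negative enough. As a supremum of continuous functions, $\varphi$ is lower semicontinuous. It grows at least exponentially, because $P(s\one)$ contains a ball of radius $s-C$. So $\varphi(s)-s|a|$ tends to $+\infty$ at both ends and has a minimum at some $s_*$:
\be\label{min}
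\varphi(s)\geq\varphi(s_*)+(s-s_*)\,|a|\qquad\textrm{for all }s\,.
\ee

Let us check that $\varphi(s_*)>0$. Otherwise, take a maximizer $k^\epsilon$ for $\varphi(s_*+\epsilon)$ with $\epsilon>0$. It has $V(k^\epsilon)\geq\epsilon|a|$ by \eqref{min}, and $V(k^\epsilon-\epsilon\one)=0$. Then \eqref{parallel} gives $|A(k^\epsilon)|\geq|a|$. A limit point $k^0$ as $\epsilon\to0$ would have $a\cdot k^0=s_*|a|$, hence zero volume, and total area at least $|a|$. This contradicts \eqref{ball}.

We can thus pick a maximizer $h$ for $\varphi(s_*)$, with $V(h)>0$. By \eqref{dV}, it satisfies $A(h)=\lambda a$ for some Lagrange multiplier $\lambda$. Now \eqref{min} and \eqref{tangent} bound $\varphi$ from both sides:
$$
V(h)+(s-s_*)|a|\;\leq\;\varphi(s)\;\leq\;V(h)\exp\frac{\lambda\,(s-s_*)|a|}{V(h)}\,.
$$
The two bounds agree at $s_*$, so their slopes agree there, and $\lambda=1$. This completes the proof of the horospherical Minkowski theorem.

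\begin{theorem}\label{thm:mink}
Let $\xi_1,\dots,\xi_n$ be $n\geq3$ distinct points at infinity of $\HH$ and let $a_1,\dots,a_n$ be positive numbers. A horospherical polyhedron with centres $\xi_i$ and face areas $a_i$ exists if and only if $a_i<\sum_{j\neq i}a_j$ for every $i$. It is then unique.
\end{theorem}

For $n=2$, the faces are two flat discs bounded by the same circle. Their areas are equal and can take any positive value. With this remark, the theorem settles Problem 1.1 of \cite{LWX} in $\HH$.

\section{Hyperbolic twisted geometries}
\label{sec:twisted}

A \emph{framed} polyhedron is a horospherical polyhedron with labelled faces and a flag on each face. Equivalently, it is a list of spinors $\eta=(\eta_1,\dots,\eta_n)$ with distinct centres such that
\be
P_\eta=\{X\in\HH\;:\;\la\eta_i|X^{-1}|\eta_i\ra\leq1\ \textrm{ for all }i\}
\ee
has $n$ faces of positive area. These lists form an open set $\cP_n\subset(\C^2)^n$, and $\cP_n/\SL(2,\C)$ is the space of their shapes. By Theorem \ref{thm:mink}, the map sending $\eta$ to the unit spinors $\eta_i/\sqrt{\la\eta_i|\eta_i\ra}$ and the areas $A_i$ is a continuous bijection onto the set of unit spinors with distinct centres and areas obeying \eqref{ineq}. Both sets are manifolds of dimension $4n$, so this map is a homeomorphism by invariance of domain.

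\medskip

Start from a regular closed vertex $(t_i)\in\cC_n$. The numbers $a_i=\ka N_i/2$ satisfy \eqref{ineq}. There is therefore exactly one $h\in\R^n$ such that the spinors
\be\label{forward}
|\eta_i\ra=e^{-h_i/2}\,\ell_1\cdots\ell_{i-1}|t_i\ra
\ee
define a framed polyhedron with areas $a_i$. It depends continuously on the $t_i$. By \eqref{theta} and uniqueness, a braided gauge transformation acts on it as the rigid rotation $\eta_i\mapsto v\eta_i$. By \eqref{polygon}, the closing point of its centres and areas is $\id$. We write $\cP_n^0\subset\cP_n$ for the framed polyhedra with this last property.

Conversely, take $\eta\in\cP^0_n$ and let $a_i$ be its areas. Set $X_0=\id$ and $X_i=\Phi^{a_i}_{\eta_i}(X_{i-1})$, so that $X_n=\id$. Let $L_i\in\SB(2,\C)$ be defined by $L_iL_i^\dagger=X_i$, and put
\be\label{backward}
\ell_i=L_{i-1}^{-1}L_i\,,\qquad
|t_i\ra=\sqrt{\frac{2\sinh a_i}{\la\eta_i|X_{i-1}^{-1}|\eta_i\ra}}\;L_{i-1}^{-1}|\eta_i\ra\,.
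\ee
Then $\la t_i|t_i\ra=2\sinh a_i$, and \eqref{flow} gives $\ell_i\ell_i^\dagger=e^{a_i}\id-|t_i\ra\la t_i|$. So $\ell_i$ is the triangular matrix of the spinor $t_i$, and $\ell_1\cdots\ell_n=L_n=\id$. The transported spinor $\theta_i$ is a positive multiple of $\eta_i$. The maps \eqref{forward} and \eqref{backward} are thus mutually inverse, and $\cC_n$ is $\SU(2)$-equivariantly homeomorphic to $\cP_n^0$.

The necessary condition in Theorem \ref{thm:mink} ensures that \emph{every} $\eta\in\cP_n$ has a closing point. Write it as $LL^\dagger$ with $L\in\SB(2,\C)$. Then $\eta\mapsto L^{-1}\eta$ is a continuous retraction onto $\cP_n^0$. Moreover, an element of $\SL(2,\C)$ relating two points of $\cP_n^0$ fixes $\id$, so it belongs to $\SU(2)$. We obtain homeomorphisms
\be\label{vertex}
\cC_n/\SU(2)\;\cong\;\cP^0_n/\SU(2)\;\cong\;\cP_n/\SL(2,\C)\,.
\ee
Multiplying one spinor $t_i$ by a phase changes none of the $\ell_j$. It multiplies $\eta_i$ by the same phase and leaves the other $\eta_j$ unchanged. So \eqref{vertex} also intertwines the phase rotations.

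\medskip

We can now treat a whole graph $\Gamma$. Let us rescale the metric of $\HH$ to curvature $-\ka$. The face areas become $a_i/\ka=N_i/2$, which is the same expression as for flat spinor networks. The matching condition on an edge says that the two faces dual to it have the same area. The associated $\U(1)$ action turns their flags by opposite angles.

The two faces are flat. Their flags thus select an orientation-reversing isometry between the two horospheres, the one that maps centroid to centroid and flag to flag. This gluing map is $\U(1)$-invariant, and its rotation angle is the twist of the edge. As in flat twisted geometries, the shapes of the two faces need not agree. Since $\{N,t\}=it$, the flow of the area $N_e/2$ during a time $s$ multiplies one spinor of the edge by $e^{is/2}$. It turns one flag by the angle $s$ and moves nothing else.

We accordingly define a \emph{hyperbolic twisted geometry} on $\Gamma$ as a choice of a framed horospherical polyhedron for each vertex, with one face per half-edge and with equal areas across each edge. It is taken up to the action of $\SL(2,\C)$ on each polyhedron and up to opposite rotations of the two flags of each edge. Applying \eqref{vertex} at every vertex gives our main result.

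\begin{theorem}\label{thm:main}
Let $\ka>0$ and let $\Gamma$ be a finite oriented graph, with all valences at least three and with the half-edges ordered at each vertex. Let $\cS_\Gamma$ be the space of deformed spinor networks on $\Gamma$ that obey the matching and closure constraints and are regular at every vertex, modulo the $\U(1)$ actions on the edges and the braided $\SU(2)$ actions at the vertices.

Then \eqref{forward} and \eqref{backward} define a homeomorphism between $\cS_\Gamma$ and the space $\cT_\Gamma$ of all hyperbolic twisted geometries on $\Gamma$ of curvature $-\ka$. The faces dual to the edge $e$ have area $N_e/2$. The Hamiltonian flow of this area fixes all the polyhedra and shifts the twist angle of $e$ at unit speed.
\end{theorem}

Through \eqref{D}, this is also a description of the regular gauge orbits of the $\SL(2,\C)$ phase space on $\Gamma$. Every isometry invariant of a polyhedron, such as its volume, its dihedral angles or the adjacency of its faces, becomes a gauge-invariant function on them. In contrast with the flat case, a regular trivalent vertex encloses a positive volume.

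Regularity can be relaxed in the same way as in flat space. Suppose that some centres coincide at a closed vertex but that at least three distinct ones remain. Add up the $a_i$ that share a centre. The argument leading to \eqref{ineq} applies to these sums, so Theorem \ref{thm:mink} still gives a unique polyhedron, in which several half-edges share a face. Vertices with fewer than three distinct centres and edges with $N_e=0$ are not covered.

\section{The flat limit}

We finally check that these polyhedra deform those of standard loop gravity. Consider a sequence of regular closed vertices with $\ka\to0$, whose fluxes $\vec T_i$ converge to $A_i^0\,\vec n_i$. We assume that $A^0_i>0$ and that the unit vectors $\vec n_i$ are distinct and span $\R^3$. We work in curvature $-1$ and rescale lengths by $\ka^{-1/2}$ at the end.

By \eqref{tl}, $\ka|\vec T_i|=\sinh a_i$. Hence $a_i/\ka\to A_i^0$ and $L_i\to\id$, and the centres converge. Normalize the Busemann functions by $b_i(\id)=0$. They converge to functions $b_i^0$ with $\nabla b_i^0(\id)=\vec n_i$, where $\vec n\in\R^3$ stands for the tangent vector $\vec n\cdot\vec\sigma$ at $\id$. The closed polygon has size $O(\ka)$ and sides $\ka A_i^0\vec n_i+o(\ka)$, so $\sum_iA_i^0\vec n_i=0$. The function $B^0=\sum_iA^0_ib_i^0$ is therefore critical at $\id$. Its Hessian is positive definite everywhere, because no tangent vector is parallel to three distinct unit normals.

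The total area of the polyhedron $P$ tends to zero. By $V\leq|A|/2$ and \eqref{ball}, so does its diameter. Pick a point $X\in P$ and use Klein coordinates centred at $X$, with axes parallel transported from $\id$. In these coordinates $P$ is a Euclidean convex body $K$, on which the metric is Euclidean up to a factor $1+o(1)$. The Hessians of the $b_i$ are bounded, so the outward normal on face $i$ is $\nabla b_i(X)+o(1)$. In the rescaled body $\ka^{-1/2}K$, this face has area $A_i^0+o(1)$.

The integral of the normal over a closed Euclidean surface vanishes. It follows that $\nabla B(X)\to0$, where $B=\sum_iA_i^0b_i$. On the other hand, if $d(\id,X)\geq r>0$, the convexity of $B$ gives
$$
|\nabla B(X)|\geq\frac1r\,\min_{d(\id,X')=r}B(X')\,.
$$
The right-hand side converges to the same expression for $B^0$, which is positive. Hence $X\to\id$, and the surface area measure of $\ka^{-1/2}K$ converges weakly to $\sum_iA_i^0\delta_{\vec n_i}$.

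The rescaled bodies contain the origin and are uniformly bounded. Indeed, if one of them contains the point $R\,\vec m$ with $|\vec m|=1$, its volume is at least $\frac R3\big(\sum_iA_i^0\max(\vec n_i\cdot\vec m,0)-o(1)\big)$. The sum has a positive lower bound independent of $\vec m$, while the volume is bounded above by the isoperimetric inequality. We conclude with three standard facts on Euclidean convex bodies \cite{Schneider}. A bounded sequence has a convergent subsequence, the surface area measure is weakly continuous, and a surface area measure whose support spans $\R^3$ determines the body up to translation. This proves our last statement.

\begin{theorem}
Under the above assumptions, the rescaled polyhedra $\ka^{-1/2}K$ converge in Hausdorff distance, up to translations, to the convex Euclidean polyhedron whose outward area vectors are the limits of the fluxes $\vec T_i$.
\end{theorem}

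\section*{Discussion}

We have extended the spinor parametrization of \cite{DGL} from a statement about a single edge to a geometrical description of the regular gauge-invariant phase space on a graph. The transported spinors at a vertex give the centres and flags of $n$ horospheres. The spinor norms give the face areas of a unique convex polyhedron bounded by them, and the closure constraint closes the polygon of its normals. The braided gauge transformations become ordinary rotations, the areas generate the twists, and the Euclidean polyhedra reappear as $\ka\to0$.

The result is kinematical, and it concerns horospherical faces. It does not extend the reconstruction of \cite{HHR}, which has geodesic faces and a different closure constraint, to higher valence. Several questions now have a definite geometrical setting:

\begin{itemize}

\item Express the symplectic form directly in terms of the polyhedra. Here the Poisson structure is the one carried over from the spinors, and we have only shown that the correspondence is a homeomorphism.

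\item Quantize the volume of a vertex, and compare the resulting operator with the $\mathcal U_q(\mathfrak{su}(2))$ observables of \cite{BDGP}.

\item Study the sector where the shapes of glued faces agree. Two adjacent horospherical faces bend in opposite directions, so curvature is then concentrated on the faces as well as along their boundaries. This has to be taken into account in any comparison with curved Regge calculus.

\item Decide whether Theorem \ref{thm:mink} holds in higher dimension, where the isometry group is no longer a complex group, and look for its counterpart in positive curvature.

\end{itemize}

\end{document}
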